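# Differential operators on hypertoric singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the affine hypertoric varieties whose coordinate ring is a simple module over its ring of differential operators. They are exactly those whose hyperplane arrangement is a direct sum of arrangements of generalized theta graphs. In particular, there are isolated symplectic singularities of dimension 4 whose coordinate ring is not a direct summand of a smooth algebra.

## Introduction

Let $Y=\operatorname{Spec}R$ be an irreducible complex affine variety. One says that $Y$ is *$D$-simple* if $0$ and $R$ are the only ideals stable under all differential operators of $R$. Equivalently, every nonzero element of $R$ is sent to $1$ by some differential operator. Levasseur and Stafford raised the problem of deciding which singular varieties have this property (*see* [LS89], introduction).

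Smooth varieties are $D$-simple, and *a direct summand of a $D$-simple ring is $D$-simple* (*see* [Sm95] Proposition 3.1). This covers quotients of smooth affine varieties by reductive groups. Cones of highest weight vectors, such as quadric cones and closures of minimal nilpotent orbits, are also $D$-simple (*see* [AB99], [LS99], [LS06]). The cone over a smooth plane cubic is not (*see* [BGG72]). Neither is the cone over a smooth cubic surface, although its singularity is canonical (*see* [Ma21]). We solve the problem for hypertoric varieties, which have symplectic singularities (*see* [BK12]). To our knowledge, the answer was known only for those covered by the positive results above.

Let $a_1,\dots,a_N\in\mathbf Z^n$ be nonzero vectors spanning $\mathbf Q^n$, and put $\ell_i(h)=\langle a_i,h\rangle$ for $h\in\mathbf C^n$. Let $K$ be the kernel of the morphism $(\mathbf C^*)^N\to(\mathbf C^*)^n$ defined by the $a_i$. It acts on
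$$M=\{(z,w,h)\in\mathbf C^N\times\mathbf C^N\times\mathbf C^n\ \mid\ z_iw_i=\ell_i(h)\text{ for all }i\}$$
by $s\cdot(z_i,w_i,h)=(s_iz_i,s_i^{-1}w_i,h)$. The *hypertoric variety* is $Y=M/\!/K$ (*see* [BD00], [HS02]). Its *arrangement* is the set of hyperplanes $\ker\ell_i$, taken without multiplicities.

We call an arrangement a *theta arrangement* if one can choose equations $\ell_i$ for its hyperplanes, and partition them into nonempty sets $P_1,\dots,P_m$ with $m\ge1$, so that their linear relations are generated by
$$\sum_{i\in P_1}\ell_i=\dots=\sum_{i\in P_m}\ell_i .$$
This is the arrangement of the graph formed by $m$ paths with the same two endpoints and no other common vertex.

**Theorem.**— *An affine hypertoric variety is $D$-simple if and only if its arrangement is a direct sum of theta arrangements.*

We do not assume that the $a_i$ are primitive or that $Y$ has a symplectic resolution.

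If $n\ge2$ and the $N$ hyperplanes are in general position, the condition is $N\le n+1$. For instance, the vectors $(1,0),(0,1),(1,1),(1,-1)$ define an isolated symplectic singularity which is not $D$-simple. Its coordinate ring is therefore not a direct summand of a smooth algebra.

For the quiver variety with dimension vector $(1,\dots,1)$ attached to a 3-edge-connected graph without loops, the condition is that every block of the underlying simple graph be an edge or a cycle.

Sufficiency is proved in §1 by writing down one operator for each summand. For necessity, we show that any other arrangement contains a subarrangement of one of three types. If $Y$ were $D$-simple, this subarrangement would carry a symbol of negative weight. Averaging that symbol over a product of orthogonal groups gives a negatively twisted symmetric tensor on an elliptic curve, a nodal K3 surface or an intersection of two quadrics. No such tensor exists. The use of symmetric tensors to obstruct $D$-simplicity comes from [Hs15] and [Ma21].

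## 1. Example and harmonic polynomials

Let $(V_j,Q_j)$, for $1\le j\le m$, be nondegenerate quadratic spaces of dimension at least 2. Consider
$$X=\{Q_1=\dots=Q_m\}\subset V_1\times\dots\times V_m,$$
and write $q$ for the common value of the $Q_j$.

**Proposition 1.1.**— *Every finite product of varieties of this form is $D$-simple.*

*Proof.*— We first treat a single factor. The ring $\mathbf C[V_j]$ is the tensor product of $\mathbf C[Q_j]$ and the space of harmonic polynomials. Hence
$$S:=\mathbf C[V_1]\otimes_{\mathbf C[q]}\dots\otimes_{\mathbf C[q]}\mathbf C[V_m]=\bigoplus_{k\ge0,\ \lambda\in\mathbf N^m}q^kH_\lambda ,$$
where $H_\lambda$ is the tensor product of the spaces of harmonic polynomials of degree $\lambda_j$ on $V_j$. In particular $q$ is not a zero divisor. The open set $\{q\ne0\}$ is smooth, and is a single orbit of the connected group $G=\mathbf C^*\times\prod SO(V_j)$. Thus $S$ is a domain and $S=\mathbf C[X]$.

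Put $\rho_j=\frac12\dim V_j-1\ge0$. The Euler operator $E$ acts on $q^kH_\lambda$ by $2k+\sum\lambda_j$. A suitably normalized and shifted Casimir operator $C_j$ of $SO(V_j)$ acts by $(\lambda_j+\rho_j)^2$. The expression
$$\Phi=\prod_{\varepsilon\in\{\pm1\}^m}\Big(E+\sum_j\rho_j-\sum_j\varepsilon_j\sqrt{C_j}\Big)$$
is a polynomial in the commuting operators $E,C_1,\dots,C_m$. It is therefore a differential operator on $S$, and it acts on $q^kH_\lambda$ by
$$\prod_\varepsilon\Big(2k+\sum_j(1-\varepsilon_j)(\lambda_j+\rho_j)\Big).$$
This number is zero for $k=0$ and positive for $k\ge1$. So $\Phi(S)\subset qS$, and $q^{-1}\Phi$ is a differential operator on $S$. For $k\geq1$ it sends $q^k$ to a nonzero multiple of $q^{k-1}$. Dividing an element of an enveloping algebra by a function in this way is the method of [AB99].

A nonzero ideal stable under differential operators is stable under $G$. Its zero set misses the open orbit, so it contains a power of $q$, and hence it contains $1$.

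For a product, the same argument shows that the ideal contains a monomial in the functions $q$ of the factors. We then apply the operators $q^{-1}\Phi$ of the factors in turn. ∎

## 2. Preliminaries

**(2.1)** The ring $\mathbf C[M]$ is free over $\mathbf C[h]$, with basis the monomials in $z,w$ divisible by no $z_iw_i$. Taking $K$-invariants gives the usual description
$$R=\mathbf C[Y]\simeq\bigoplus_{\lambda\in\mathbf Z^n}\mathbf C[h]\prod_i\ell_i^{\max(0,\langle a_i,\lambda\rangle)}\,t^\lambda\ \subset\ \mathbf C[h][t_1^{\pm1},\dots,t_n^{\pm1}].\tag{1}$$
Replacing $a_i$ by $-a_i$ does not change $Y$. By (1), neither does replacing two positively proportional vectors by their sum. *We may therefore assume that the $\ell_i$ are pairwise non-proportional.*

**(2.2)** Let $U$ be a complex vector space. A function $\sigma$ on $T^*U=U\times U^*$ has *weight* $d$ if $\sigma(\tau h,\tau^{-1}p)=\tau^d\sigma(h,p)$ for all $\tau\in\mathbf C^*$.

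Let $H=\ker\ell$ be a hyperplane and $e\ge1$ an integer. Choose linear coordinates $(\ell,h')$ on $U$, with dual coordinates $(p_1,p')$. We say that a polynomial $\sigma$ is *$e$-admissible along $H$* if each of its monomials $\ell^\alpha p_1^\beta h'^Ip'^J$ satisfies
$$\alpha\ge(1-1/e)\beta .$$
This means that $\sigma$ stays regular on the cotangent bundle of the cover $\ell=x^e$, on which $p_1=\xi/(ex^{e-1})$. So the condition does not depend on the coordinates.

Let $\ell_1,\dots,\ell_r$ be pairwise non-proportional forms spanning $U^*$, and let $e_1,\dots,e_r$ be positive integers. The cover
$$C=\{(x,h)\in\mathbf C^r\times U\ \mid\ x_j^{e_j}=\ell_j(h)\text{ for all }j\}$$
is a complete intersection. It is smooth over the points of $U$ lying on at most one of the hyperplanes, so it is normal. It is a weighted cone, hence connected and irreducible.

A polynomial which is $e_j$-admissible along each $\ker\ell_j$ pulls back to a function on $T^*C_{\rm reg}$. This function is regular in codimension one, and therefore regular.

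**(2.3)** Let $B$ be a finite set of pairwise non-proportional rational linear forms, each of which occurs in some linear relation. Let $\operatorname{Rel}(B)\subset\mathbf Q^B$ be the space of relations. The $i$-th coefficient is a nonzero linear form on $\operatorname{Rel}(B)$, so it defines a point of the projective space of lines in $\operatorname{Rel}(B)^*$.

The set of these points is the *dual configuration* of $B$. The elements of $B$ defining a given point form a *class*. Deleting a class from $B$ amounts to projecting the dual configuration from the corresponding point.

**Proposition 2.4.**— *Let $A$ be a finite set of pairwise non-proportional rational linear forms whose arrangement is not a direct sum of theta arrangements. Then $A$ has a subset $B$ whose dual configuration is one of the following:*

1. *at least four points spanning a line;*
2. *five points of a plane, lying on two lines which meet at one of the points and contain three of them each;*
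3. *the six vertices of a complete quadrilateral.*

*Proof.*— Replacing $A$ by a summand, we may assume that it is indecomposable and not a theta arrangement. It then contains a minimal dependent set, which is a theta arrangement with $m=2$. Let $B'=P_1\sqcup\dots\sqcup P_m$ be maximal among the subsets of $A$ which are theta arrangements with $m\ge2$. Then $B'\ne A$.

Consider the relations among the elements of $A\smallsetminus B'$ modulo the span of $B'$. Each of them has a value in that span, and some value is nonzero because $A$ is indecomposable. These relations are spanned by those of minimal support. So one of minimal support $F$ has a nonzero value $u$. After rescaling the forms, we may write
$$u=\sum_{i\in F}\ell_i=\sum_{i\in B'}c_i\ell_i\ne0 .$$

The relations of $B'\cup F$ are parametrized by $(\kappa_1,\dots,\kappa_m,s)$ with $\sum\kappa_j=0$. The coefficient of $i\in P_j$ is $\kappa_j+c_is$, and that of $i\in F$ is $-s$. The dual configuration thus consists of the point $o=[s]$ and the points $[\kappa_j+c_is]$. The latter lie on the lines $L_j$ joining $o$ to $[\kappa_j]$.

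*Suppose $m=2$.*— The configuration spans a line. If it had only two points, then $(c_i)$ would be a relation of $B'$, which contradicts $u\ne0$. If it had three points, then $B'\cup F$ would be a theta arrangement with three parts, which contradicts maximality. We are therefore in case 1.

*Suppose $m\ge3$.*— If $c_i$ were constant on every $P_j$, then $u$ would be a nonzero multiple of $\sum_{P_1}\ell_i$, and $B'\cup F$ would again be a theta arrangement. We may thus assume that $L_1$ contains two points $a,b$ of the configuration other than $o$.

For each $j>3$, project from a point of the configuration on $L_j\smallsetminus\{o\}$. We obtain a plane configuration contained in three distinct lines $L_1,L_2,L_3$ through $o$. Let $n_j$ be the number of its points on $L_j\smallsetminus\{o\}$. Then $n_1\ge2$ and $n_2,n_3\ge1$.

If the projection from some point has at least four image points, we are in case 1. Assume that this does not happen. Then all $n_j\le2$. Moreover, for any point $y$ of the configuration on $L_3\smallsetminus\{o\}$, each point of the configuration on $L_2\smallsetminus\{o\}$ lies on one of the lines $ya$, $yb$. Up to exchanging $L_2$ and $L_3$, there are three possibilities.

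If $(n_2,n_3)=(1,1)$, we are in case 2. If $(n_2,n_3)=(2,1)$, we are in case 3. If $(n_2,n_3)=(2,2)$, the three points on $L_3$ are the diagonal points of the quadrangle formed by the other four. This is impossible, since the diagonal points of a quadrangle are not collinear in characteristic zero. ∎

**Lemma 2.5.**— *Let $k$ be an algebraically closed field and $\mathcal O=k[[\ell^{1/2}]]$, with valuation normalized by $v(\ell)=1$. Let $\gamma_1,\dots,\gamma_\nu\in k$ be distinct, and let $\rho\in\{0,\frac12\}$. Let $f$ be a polynomial over $\operatorname{Frac}\mathcal O$, of degree $\beta$ and leading coefficient $c$, which maps each disc $\gamma_j\ell^{-1}+\ell^{-\rho}\mathcal O$ into $\mathcal O$. Then*
$$v(c)\ge\Big(1-\frac{1-\rho}{\nu}\Big)\beta .$$

*Proof.*— For a polynomial $g$ over an algebraic closure of $\operatorname{Frac}\mathcal O$, let $v_j(g)$ be the least valuation of a coefficient of $g(\gamma_j\ell^{-1}+\ell^{-\rho}T)$. By Gauss's lemma, $v_j$ is additive on products. Since $k$ is infinite, the hypothesis gives $v_j(f)\ge0$.

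For a monic linear polynomial $g$, we have $v_j(g)\le-\rho$ for every $j$. We also have $v_j(g)\le-1$ for all but at most one $j$, because the differences of the centres have valuation $-1$. Factoring $f$ gives
$$0\le\sum_jv_j(f)\le\nu\,v(c)-\beta(\nu-1+\rho).\qquad∎$$

## 3. Proof of the theorem

**(3.1)** Let $A=\{\ell_1,\dots,\ell_N\}$, where the forms are pairwise non-proportional by (2.1). Suppose first that $A$ is a direct sum of theta arrangements. Then $M$ is a product of varieties as in §1, with quadratic forms $Q_j=\sum_{i\in P_j}c_iz_iw_i$ and all $c_i\ne0$. It is $D$-simple by Proposition 1.1. The ring $R=\mathbf C[M]^K$ is a direct summand of $\mathbf C[M]$, so it is $D$-simple too (*see* [Sm95] Proposition 3.1).

We now turn to the converse. For a nonempty subset $B\subset A$, put $U_B=\mathbf C^n/\bigcap_{i\in B}\ker\ell_i$.

**Proposition 3.2.**— *If $Y$ is $D$-simple, then for every nonempty $B\subset A$ there is a nonzero polynomial on $T^*U_B$, of weight $-1$, which is 2-admissible along every hyperplane of $B$.*

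*Proof.*— Choose $i_0\in B$ and a differential operator $\delta$ on $R$ with $\delta(\ell_{i_0})=1$. We may replace $\delta$ by its component of degree zero for the $\mathbf Z^n$-grading (1). Its extension to $\mathbf C(h,t)$ is then a polynomial in the $t_j\partial/\partial t_j$ whose coefficients are differential operators on $\mathbf C(h)$. Hence
$$\delta(ft^\lambda)=\Delta_\lambda(f)\,t^\lambda\qquad(f\in\mathbf C(h)),$$
where the operator $\Delta_\lambda$ depends polynomially on $\lambda$. The operator $\Delta_0$ preserves $\mathbf C[h]$, so it has polynomial coefficients.

Fix a splitting $\mathbf C^n=U_B\oplus W$, where $W=\bigcap_{i\in B}\ker\ell_i$. Let $i\in B$. Choose coordinates $(\ell,h')$ adapted to the splitting, with $\ell=\ell_i$, and put $\theta=\ell\,\partial/\partial\ell$. Expand $\Delta_\lambda$ as a Laurent series in $\ell$:
$$\Delta_\lambda=\sum_{d,I}\ell^{-d}\,b_{d,I}(\theta,\lambda)\,\partial_{h'}^I,\qquad b_{d,I}\in\mathbf C(h')[\theta,\lambda].$$

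Let $\lambda\in\mathbf Z^n$ and $\kappa=\max(0,\langle a_i,\lambda\rangle)$. By (1) and localization, $\Delta_\lambda$ preserves $\ell^\kappa\,\mathbf C[h]_{(\ell)}$. Applying it to the functions $\ell^{\kappa+k}g(h')$, we find
$$b_{d,I}(\kappa+k,\lambda)=0\qquad(0\le k<d).$$
The lattice points on either side of the hyperplane $\langle a_i,\lambda\rangle=0$ are Zariski dense. It follows that, for $d>0$, the polynomial $b_{d,I}$ is divisible by
$$\prod_{k=0}^{d-1}(\theta-k)(\theta-\langle a_i,\lambda\rangle-k).$$
In particular, $b_{d,I}(\theta,0)$ is divisible by $\prod_{k<d}(\theta-k)^2$.

Let $\Delta$ be the component of $\Delta_0$ of degree $-1$ for the dilations of $U_B$. It is nonzero, since $\Delta(\ell_{i_0})=1$. It is obtained by keeping only certain monomials in $h'$ in each $b_{d,I}(\theta,0)$, so it has the same divisibility property.

The principal symbol of $\Delta$ is therefore a sum of terms $g(h')\,\ell^{\beta-d}p_1^\beta p'^I$ with $\beta\ge2d$. Thus it is 2-admissible along $\ker\ell_i$, for every $i\in B$. Its restriction to $T^*U_B\times\{\zeta\}$, for a general $\zeta\in T^*W$, has the required properties. ∎

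**(3.3)** Let $B$ be a subset of one of the three types in Proposition 2.4, with classes $S_1,\dots,S_r$. Rescale the forms by rational numbers so that the coefficients of every relation are constant on each class. Put $h_j=\sum_{i\in S_j}\ell_i$, and let $U\subset\mathbf C^r$ be the image of $(h_1,\dots,h_r)$. Then $U$ is defined over $\mathbf Q$, and
$$U_B=\Big\{y\in\mathbf C^B\ \Big|\ \Big(\sum_{i\in S_j}y_i\Big)_j\in U\Big\}.$$

The minimal relations among the $h_j$ are supported on the complements of the hyperplanes spanned by the dual configuration. In the three cases we therefore have the following.

1. We have $r\ge4$ and $\dim U=r-2$, and the $h_j$ define $r$ hyperplanes in general position.
2. We have $\dim U=2$, and the five forms define three distinct lines. Two of these lines are each defined by two of the forms.
3. We have $\dim U=3$, and the $h_j$ define six distinct lines of the projective plane, no four of them concurrent.

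For a hyperplane $H\subset U$ in this list, put $e_H=2$ if it is defined by one form $h_j$, and $e_H=4$ if it is defined by two. In the second case the two classes are not both singletons, because the elements of $B$ are pairwise non-proportional.

**Proposition 3.4.**— *Suppose that $T^*U_B$ carries a nonzero polynomial of negative weight which is 2-admissible along every hyperplane of $B$. Then $T^*U$ carries a nonzero polynomial of negative weight which is $e_H$-admissible along every $H$.*

*Proof.*— By (2.2), the given polynomial pulls back to a nonzero regular function $\sigma$ of negative weight on $T^*C_{\rm reg}$, where
$$C=\Big\{(x_j)\in\prod_j\mathbf C^{S_j}\ \Big|\ (x_j\cdot x_j)_j\in U\Big\}.$$
The group $G=\prod O(\mathbf C^{S_j})$ acts on $C$.

*Averaging.*— After changing the sign of all the forms in some of the classes, we may assume that $U$ contains a real point with positive coordinates. Then $C$ has a smooth real point, so the real points of $T^*C_{\rm reg}$ are Zariski dense.

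Let $\bar\sigma$ be the function obtained by conjugating the coefficients of $\sigma$. On the real points, $\sigma\bar\sigma$ is nonnegative and not identically zero. Its average over the compact group $G(\mathbf R)$ is thus a nonzero $G$-invariant regular function of negative weight. We may therefore assume that $\sigma$ is $G$-invariant.

*Invariants.*— Work on the open set where every $h_j=x_j\cdot x_j$ is nonzero. Represent a covector on $C$ by an ambient covector $(\xi_j)$, and write
$$\xi_j=2\pi_jx_j+\eta_j,\qquad\pi_j=\frac{x_j\cdot\xi_j}{2h_j},\qquad x_j\cdot\eta_j=0 .$$
The covector on $C$ is equivalent to the data of the $\eta_j$ and of $p=\sum\pi_j\,dh_j\in U^*$. For $|S_j|\ge2$, put
$$c_j=-\tfrac14h_j\,\eta_j\cdot\eta_j=\tfrac14\big((x_j\cdot\xi_j)^2-h_j\,\xi_j\cdot\xi_j\big).$$
By the first fundamental theorem for orthogonal groups, $\sigma$ is a polynomial in $p$ and the $c_j$, with coefficients in $\mathbf C[U][h_1^{-1},\dots,h_r^{-1}]$.

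The $c_j$ have weight zero. Give them general values $c_j=\lambda_j^2$. We obtain a nonzero function $F(h,p)$ of negative weight, polynomial in $p$. Let $F^{\rm top}$ be its part of highest total degree in $p$. We show that $F^{\rm top}$ is the required polynomial.

*Behaviour along a hyperplane.*— Fix $H=\ker\ell$, with coordinates $(\ell,h',p_1,p')$ as in (2.2). Let $k$ be an algebraic closure of $\mathbf C(h')$ and let $\mathcal O=k[[\ell^{1/2}]]$. We regard $h=(\ell,h')$ as an $\mathcal O$-point of $U$, and we lift it to the cotangent bundle of $C$ one class at a time.

If $|S_j|=1$, take $x_j=\sqrt{h_j}$ and $\xi_j\in\mathcal O$. Then $\pi_j$ is an arbitrary element of $h_j^{-1/2}\mathcal O$.

If $|S_j|\ge2$, work in a nondegenerate plane of $\mathbf C^{S_j}$, with coordinates $(u,u')$ in which the quadratic form is $uu'$. Take
$$x_j=(1,h_j),\qquad\xi_j=(\pm2\lambda_j+bh_j)\,du+b\,du',\qquad b\in\mathcal O .$$
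Then $c_j=\lambda_j^2$ and $\pi_j=\pm\lambda_j/h_j+b$.

At the closed point of $\operatorname{Spec}\mathcal O$, at most one of the vectors $x_j$ vanishes, by the last remark of (3.3). No $h_j$ is identically zero on $U$, so the map $x\mapsto(x_j\cdot x_j)_j$ is transverse to $U$ at this point. We have thus constructed $\mathcal O$-points of $T^*C_{\rm reg}$, and $\sigma$ takes values in $\mathcal O$ on them.

If $h_j$ is not proportional to $\ell$, then it is a unit, and $\pi_j$ is an arbitrary element of $\mathcal O$. These $dh_j$ span $U^*$ modulo $d\ell$. Consequently $F(h,p_1,p')\in\mathcal O$ whenever $p'$ has coordinates in $\mathcal O$ and $p_1$ lies in one of the following discs.

| Classes defining $H$ | Discs | $(\nu,\rho)$ |
|---|---|---|
| one singleton | $\ell^{-1/2}\mathcal O$ | $(1,\frac12)$ |
| one larger class $S_j$ | $\pm\lambda_j\ell^{-1}+\mathcal O$ | $(2,0)$ |
| a singleton and a larger class $S_j$ | $\pm\lambda_j\ell^{-1}+\ell^{-1/2}\mathcal O$ | $(2,\frac12)$ |
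| two larger classes $S_j$, $S_{j'}$ | $(\pm\lambda_j\pm\lambda_{j'})\ell^{-1}+\mathcal O$ | $(4,0)$ |

In each row the centres are distinct, since the $\lambda_j$ are general, and $(1-\rho)/\nu=1/e_H$.

Write $F=\sum_JF_J(h,p_1)\,p'^J$. Since $k$ is infinite, each $F_J$ maps these discs into $\mathcal O$. If a term $c(h)\,p_1^\beta p'^J$ occurs in $F^{\rm top}$, then $c(h)p_1^\beta$ is the leading term of $F_J$. By Lemma 2.5, the order of $c$ along $H$ is at least $(1-1/e_H)\beta$.

This holds for every $H$. So $F^{\rm top}$ has no poles, and it is $e_H$-admissible along every $H$. ∎

**Lemma 3.5.**— *In each of the three cases of (3.3), a polynomial on $T^*U$ of negative weight which is $e_H$-admissible along every $H$ is zero.*

*Proof.*— Suppose that $\sigma$ is a nonzero such polynomial. We may assume that it is homogeneous in $p$. Let $C'\to U$ be the cover of (2.2) with exponents $e_H$. In cases 1 and 3 it is an ordinary cone. In case 2 it is the surface $x^2+y^4+z^4=0$, which we grade with weights $(2,1,1)$. In all cases $\mathbf C^*$ acts freely on $C'\smallsetminus\{0\}$. The quotient is a projective variety $P$ with an ample line bundle $\mathcal O_P(1)$.

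The tangent bundle of the cone descends to an extension
$$0\to\mathcal O\to\mathcal E\to T_P\to0$$
on $P_{\rm reg}$. By (2.2), $\sigma$ gives a nonzero section of $S^b\mathcal E(-d)$ for some $b\ge0$ and $d>0$. Filtering by this extension, we obtain a nonzero section
$$s\in H^0\big(P_{\rm reg},S^iT_P(-d)\big)$$
for some $i\le b$.

In case 2, and in case 1 with $r=4$, the variety $P$ is a smooth curve of genus one. Its tangent bundle is trivial, so $s$ cannot exist.

In case 1 with $r\ge5$, the variety $P$ is a smooth intersection of two quadrics, of dimension $r-3\ge2$. For such a variety, *the graded algebra $\bigoplus_iH^0(P,S^iT_P)$ is a polynomial algebra on $\dim P$ generators of degree 2* (*see* [BEHLV24], main theorem). The quotients of its homogeneous elements of equal degree thus form a field of transcendence degree $\dim P-1$. But the quotients of elements of $s\cdot H^0(P,\mathcal O_P(d))$ generate the function field of $P$, which is a contradiction.

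In case 3, the surface $P$ is a complete intersection of three quadrics in $\mathbf P^5$. It is singular only over the triple points of the six lines, where it has ordinary double points. Its minimal resolution has trivial canonical bundle, so $P$ is not uniruled. By Miyaoka's theorem, *the restriction of $\Omega^1_P$ to a general curve of $|\mathcal O_P(m)|$, for $m\gg0$, is nef* (*see* [Mi87] Corollary 8.6). The dual of $S^iT_P(-d)$ is then ample on such a curve. So $s$ vanishes on it, and hence $s=0$, which is again a contradiction. ∎

**(3.6)** Suppose finally that $Y$ is $D$-simple and that $A$ is not a direct sum of theta arrangements. Choose $B\subset A$ as in Proposition 2.4. Propositions 3.2 and 3.4 give a nonzero polynomial on $T^*U$ of negative weight which is $e_H$-admissible along every $H$. This contradicts Lemma 3.5, and the theorem is proved. ∎
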